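\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\cc}{\mathcal C_{\omega_0}}
\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathcal N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\oO}{\overline{\Omega}}

\begin{document}
\title[The anisotropic capillary $L_p$-Minkowski problem]{A short solution of the anisotropic capillary $L_p$-Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Ding, Gao, Li and Liu on the anisotropic capillary $L_p$-Minkowski problem, $p\geq1$. Their convexity hypothesis says exactly that the normals of the capillary Wulff shape span a strictly convex cone. On a flat slice of this cone the anisotropy disappears from the operator, and one argument handles every $p\geq1$. It uses the maximum principle once and never computes the kernel of the linearized equation.
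\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Minkowski asked which functions of the outer normal occur as the Gauss curvature of a closed convex hypersurface. The smooth theory is due to Nirenberg, Pogorelov, and Cheng and Yau \cite{Ni,Po,CY}; see \cite{Sch} for the history. Lutwak \cite{Lu} introduced the $L_p$ version, studied further by Chou and Wang \cite{CW} among many others. Xia \cite{Xia} solved the anisotropic version, in which a Wulff shape replaces the sphere.

For hypersurfaces meeting a hyperplane at a constant acute angle, the problem was solved for $p\geq1$ by Mei, Wang and Weng \cite{MWW,MWW1}. Hu, Ivaki and Scheuer \cite{HIS} found shorter estimates for $p=1$. Flow proofs appear in \cite{HHI,MW}, and further estimates in \cite{HHY}. Ding, Gao, Li and Liu \cite{DGLL} recently solved the problem that is both anisotropic and capillary. The purpose of this paper is to prove their two theorems more simply.

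Let $\W\subset\R^{n+1}$ be a smooth closed hypersurface of positive curvature enclosing the origin. Let $F$ be its $1$-homogeneous support function and $F^0$ its gauge, and put
\[
G=D^2\big(\tfrac12(F^0)^2\big),\qquad Q=D^3\big(\tfrac12(F^0)^2\big).
\]
Fix $\omega_0\in(-F(E_{n+1}),F(-E_{n+1}))$. Following \cite{JWXZ}, let $E^F_{n+1}$ be $DF(E_{n+1})/F(E_{n+1})$, $E_{n+1}$ or $-DF(-E_{n+1})/F(-E_{n+1})$ according as $\omega_0$ is negative, zero or positive. Then $\ip{E^F_{n+1}}{E_{n+1}}=1$, and the translate $\widetilde\W=\W+\omega_0E^F_{n+1}$ still encloses the origin. Its support function is $\widetilde F=F+\omega_0\ip{E^F_{n+1}}{\cdot}$, and
\[
\cc=\widetilde\W\cap\{x_{n+1}\geq0\}
\]
is the \emph{capillary Wulff shape}. The form $G$ induces a metric $\mathring g$ on $\W$, which we carry to $\cc$ by the translation. The same construction applied to $\widetilde\W$ gives a second metric $\tilde g$ on $\cc$.

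Let $\Sigma\subset\{x_{n+1}\geq0\}$ be a compact hypersurface with boundary in $\{x_{n+1}=0\}$ and outer normal $\nu$. It is \emph{strictly convex} if it has positive curvature and bounds a convex body together with this hyperplane. It is \emph{$\omega_0$-capillary} if $\ip{DF(\nu)}{E_{n+1}}=-\omega_0$ on $\partial\Sigma$. Its anisotropic Gauss--Kronecker curvature $K$ is the determinant of the differential of $DF(\nu)$.

\medskip
\noindent\textbf{Anisotropic capillary Minkowski problem.} Given $f>0$ on $\cc$, find a strictly convex $\omega_0$-capillary $\Sigma$ such that $\widetilde{\nu_F}=D\widetilde F(\nu):\Sigma\to\cc$ is a diffeomorphism and
\begin{equation}\label{eq:K}
1/K=f\circ\widetilde{\nu_F}.
\end{equation}

The $L_p$ problem is stated for the anisotropic support function $\hat s=\ip X\nu/F(\nu)$, regarded as a function on $\cc$. With $\tau_{ij}[\hat s]=\mathring\nabla_{ij}\hat s-\frac12Q_{ij}^k\hat s_k+\hat s\mathring g_{ij}$, it reads
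\begin{equation}\label{eq:Lp}
\left\{\begin{aligned}
\det\nolimits_{\mathring g}\tau[\hat s]&=\eta f\hat s^{\,p-1}&&\text{in }\cc,\\
\ip{\mathring\nabla\hat s}{E_{n+1}}&=\omega_0\hat s&&\text{on }\partial\cc,
\end{aligned}\right.
\end{equation}
where $\eta=1$ unless $p=n+1$. (In \cite{DGLL} the boundary condition is also written, equivalently, with the anisotropic conormal.) For $p>1$, solutions are understood to be of class $C^2$, with $\tau[\hat s]>0$ and $\hat s>0$.

\begin{definition}[\cite{DGLL}]
The boundary $\partial\cc$ is \emph{anisotropically convex} if its second fundamental form in $(\cc,\tilde g)$, taken with the outer conormal, is positive definite. A function is \emph{even} if it is invariant under $(x',x_{n+1})\mapsto(-x',x_{n+1})$. The shape $\W$ is \emph{symmetric} if $F$ is even and also invariant under $x_{n+1}\mapsto-x_{n+1}$.
\end{definition}

\begin{theorem}\label{thm:1}
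Let $n\geq2$, let $\partial\cc$ be anisotropically convex, and let $f\in C^2(\cc)$ be positive with
\begin{equation}\label{eq:bal}
\int_{\cc}f\,\ip\nu{E_\alpha}\,d\mathcal H^n=0,\qquad\alpha=1,\dots,n.
\end{equation}
Then \eqref{eq:K} has a solution $\Sigma$, of class $C^{3,\gamma}$ for every $\gamma\in(0,1)$. It is unique up to horizontal translations.
\end{theorem}

Since $G(z)(z,\cdot)=\nu/F(\nu)$ on $\W$ and the anisotropic area element is $F(\nu)\,d\mathcal H^n$, condition \eqref{eq:bal} is the one imposed in \cite{DGLL}.

\begin{theorem}\label{thm:2}
Let $n\geq1$, let $\partial\cc$ be anisotropically convex, and let $f\in C^2(\cc)$ be positive.
\begin{enumerate}[(1)]
\item If $1<p<n+1$, $\W$ is symmetric, $\omega_0\leq0$ and $f$ is even, then \eqref{eq:Lp} has exactly one even solution.
\item If $p=n+1$, then \eqref{eq:Lp} is solvable for exactly one $\eta>0$, and the solution is unique up to dilation.
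\item If $p>n+1$, then \eqref{eq:Lp} has exactly one solution.
\end{enumerate}
These solutions lie in $C^{3,\gamma}(\cc)$ for every $\gamma\in(0,1)$, and are smooth if $f$ is.
\end{theorem}

\begin{remark}
A smooth solution forces $f$ to be smooth, so this is how the word ``smooth'' in \cite{DGLL} has to be read. For $n\geq2$ our proof of (1) needs only that $F$ and $f$ are even, and it gives uniqueness among all solutions. For $n=1$ the convexity hypothesis is empty and Theorem \ref{thm:1} can fail; Section \ref{sec:curves} determines when it holds.
\end{remark}

The proof in \cite{DGLL} works with covariant derivatives and the tensor $Q$ throughout. It uses maximum principle estimates for the gradient, the logarithmic gradient and the Hessian, together with capillary isoperimetric and inradius inequalities. The linearized operator is studied separately for $p=1$ and $p>1$, in the second case through a capillary Alexandrov--Fenchel inequality. The exponent $p=n+1$ is reached by approximation. We replace this scheme by the following steps.
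\begin{enumerate}[(i)]
\item Anisotropic convexity is ordinary convexity of the cone of normals. So \eqref{eq:Lp} becomes $\det D^2u=\eta\rho u^{p-1}$ on a uniformly convex domain of $\R^n$, with $y\cdot Du=u$ on the boundary.
\item Minkowski's inequality gives uniqueness. By invariance of domain, uniqueness gives openness in the continuity method.
\item The $C^1$ bound is read off from the gradient image of $u$. The ratio $\max u/\min u$ is bounded by integrating over that image, and $p=n+1$ needs no separate treatment.
\item The $C^2$ bound follows by comparing $D^2u$ with the Hessian of $\widetilde F$.
\end{enumerate}
The only outside results used are Minkowski's first inequality, invariance of domain, and the regularity theory of uniformly elliptic oblique problems.

Several ingredients have earlier sources. The translation of $\W$ comes from \cite{DGL,DGLL}. Flat coordinates on a spherical cap are used in \cite{HHY}. The boundary condition $y\cdot Du=u$ occurs in the work of Klartag \cite{Kl} and of Collins and Firester \cite{CF}; for $p=1$ the latter obtain weak solutions that are $C^{1,\gamma}$ up to the boundary. The uniqueness argument is Lutwak's \cite{Lu}. Deducing existence from uniqueness is Alexandrov's method for polyhedra \cite{Al}, and Gerhardt \cite{Ge} combined uniqueness with Fredholm maps for curvature problems in the sphere. Our lower bound for $p\geq n+1$ is in the spirit of \cite{CW}. In the $C^2$ estimate, the interior inequality is Pogorelov's, and the boundary step adapts the idea of \cite{HIS}, also used in \cite{DGLL}, which avoids the double normal barrier of \cite{LTU}.

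\medskip
\noindent\textbf{Plan of the paper.} Section \ref{sec:pre} reduces the problem to a Euclidean domain. Section \ref{sec:bodies} attaches a convex body to each solution and proves uniqueness. Section \ref{sec:est} contains the a priori estimates, and Section \ref{sec:proof} proves both theorems for $n\geq2$. Section \ref{sec:curves} treats $n=1$.

\section{Preliminaries}\label{sec:pre}

\subsection{The anisotropic metric and the support function}
Let $z$ be a local parametrization of $\W$, and put $N=\nu/F(\nu)=D\big(\frac12(F^0)^2\big)(z)$. Subscripts denote partial derivatives. We have $\ip Nz=1$, $\ip N{z_i}=\ip{N_i}z=0$ and $N_i=G(z_i,\cdot)$, so $\mathring g_{ij}=\ip{N_i}{z_j}$. Differentiating the last two identities gives the Christoffel symbols and $Q$:
\begin{equation}\label{eq:chr}
2\Gamma_{ijk}=\ip{N_{ij}}{z_k}+\ip{z_{ij}}{N_k},\qquad
Q_{ijk}=\ip{N_{ij}}{z_k}-\ip{z_{ij}}{N_k}.
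\end{equation}
Hence $N_{ij}=(\Gamma_{ij}^k+\frac12Q_{ij}^k)N_k-\mathring g_{ij}N$, as one sees by pairing both sides with $z_l$ and $z$.

The outer normals of $\cc$ span the cone
\[
\N=\{x\neq0:\partial_{n+1}\widetilde F(x)\geq0\},
\]
which is connected, has smooth boundary, and has $E_{n+1}$ as an interior point. Given $\hat s$ on $\cc$, let $h$ be the $1$-homogeneous function on $\N$ with $h(N)=\hat s$. The chain rule and the formula for $N_{ij}$ give
\begin{equation}\label{eq:tau}
Dh=\mathring\nabla\hat s+\hat sz,\qquad\tau_{ij}[\hat s]=D^2h(N_i,N_j).
\end{equation}
Taking $\hat s=1$ gives $\mathring g_{ij}=D^2F(N_i,N_j)$. Thus $\det_{\mathring g}\tau[\hat s]$ is the determinant of $D^2h$ relative to $D^2F$, both viewed as forms on $\R^{n+1}/\R N$. Since $z_{n+1}=-\omega_0$ along $\partial\cc$, the boundary condition in \eqref{eq:Lp} says that $\partial_{n+1}h=0$ on $\partial\N$.

From here until Section \ref{sec:curves}, we assume that $n\geq2$ and that $\partial\cc$ is anisotropically convex.

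\subsection{The cone of normals}

\begin{lemma}\label{lem:cone}
The second fundamental form of $\partial\N$ is positive in every non-radial direction, and $\N\cup\{0\}$ is convex. Moreover, there is a vector $E=(E',1)$ with $\ip Ex>0$ for all $x\in\N$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:chr} to $\widetilde\W$, with position $\xi$ and $N=\nu/\widetilde F(\nu)$. Use coordinates in which $\partial_1,\dots,\partial_{n-1}$ are tangent to $\partial\cc$, and let $e\in\R^{n+1}$ be the outer $\tilde g$-unit conormal. The vector $dN(e)$ is orthogonal to $\xi$ and to the $\xi_\alpha$, $\alpha<n$. These span the horizontal hyperplane, which contains $\xi_{\alpha\beta}$. So the second fundamental form of $\partial\cc$ is
\[
-\tilde g(\tilde\nabla_\alpha\partial_\beta,e)=-\tfrac12\ip{N_{\alpha\beta}}e .
\]
On the other hand, $e$ is orthogonal to $N$ and to the $N_\alpha$, and $\ip{dN(e)}e=1$. So $e$ is a Euclidean outer normal of $\N$, and the right side is a positive multiple of the second fundamental form of $\partial\N$. This proves the first claim.

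The passage to global convexity is classical (compare \cite{dCW}), and we include it. The pairs $(x,\bar x)$ of interior points of $\N$ with $0\notin[x,\bar x]$ form a connected set, because the excluded pairs have codimension $n\geq2$. Those with $[x,\bar x]\subset\operatorname{int}\N$ form a nonempty open subset. This subset is also closed, since by the first claim a non-radial segment in $\N$ can meet $\partial\N$ only at its ends. Hence $\N\cup\{0\}$ is convex. It contains no line, for otherwise $\partial\N$ would be ruled in a non-radial direction. So some linear function is positive on $\N$, and we normalize it to equal $1$ at $E_{n+1}$.
\end{proof}

\subsection{Reduction to a Euclidean domain}\label{sub:flat}
Parametrize the hyperplane $\{\ip E\cdot=1\}$ by $P(y)=(y,1-E'\cdot y)$, $y\in\R^n$, and put $\oO=P^{-1}(\N)$. By Lemma \ref{lem:cone}, $\Omega$ is a smooth, bounded, uniformly convex domain containing $0$. For $h$ as above put $u=h\circ P$. Euler's identity gives
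\begin{equation}\label{eq:X}
Dh(P(y))=(Du,0)+(u-y\cdot Du)E.
\end{equation}

\begin{definition}
A function $u\in C^2(\oO)$ is \emph{admissible} if $D^2u>0$ on $\oO$ and $y\cdot Du=u$ on $\partial\Omega$.
\end{definition}

The function $\varphi=\widetilde F\circ P$ is smooth, positive and admissible, and $D^2\varphi=D^2(F\circ P)$. The map $\xi(y)=D\widetilde F(P(y))$ is a diffeomorphism from $\oO$ to $\cc$. Put
\[
q=p-1,\qquad\rho=(f\circ\xi)\,(F\circ P)^{-q}\det D^2\varphi .
\]
We have $\hat s\circ\xi=u/(F\circ P)$. By \eqref{eq:tau} and \eqref{eq:X}, solving \eqref{eq:Lp} therefore means finding an admissible $u$, positive if $q>0$, with
\begin{equation}\label{eq:flat}
\det D^2u=\eta\rho u^q\quad\text{in }\Omega.
\end{equation}

The remaining hypotheses are equally easy to translate. Projection along $E$ onto the horizontal hyperplane sends $\xi(y)$ to $D\varphi(y)$, and its Jacobian on $\cc$ is $\ip\nu E=1/|P|$. Hence $\nu\,d\mathcal H^n=P\det D^2\varphi\,dy$, and for $q=0$ condition \eqref{eq:bal} becomes $\int_\Omega y\rho\,dy=0$.

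If $F$ is even, then $E^F_{n+1}=E_{n+1}$ and $\widetilde F$ is even. Averaging $E$ with its reflection, we may take $E=E_{n+1}$. Then $\Omega=-\Omega$ and $\varphi(-y)=\varphi(y)$, and $\rho(-y)=\rho(y)$ if $f$ is even.

\section{Anisotropic capillary convex bodies}\label{sec:bodies}

\subsection{The body of an admissible function}
For admissible $u$, the map $Du$ is a diffeomorphism of $\oO$ onto its image. Put
\begin{gather*}
\B=Du(\oO),\qquad w(x)=\min_{y\in\oO}\big(u(y)-x\cdot y\big)\quad(x\in\R^n),\\
L_u=\{(x,t):0\leq t\leq w(x)\}.
\end{gather*}
The function $w$ is concave and $w\leq u(0)$. Write $V_1(L,\bar L)$ for the mixed volume $V(L,\dots,L,\bar L)$.

\begin{lemma}\label{lem:body}
Let $u$ and $\bar u$ be admissible. Then $w>0$ in the interior of $\B$, $w=0$ on $\partial\B$, and
\begin{equation}\label{eq:B}
\B=\{x:x\cdot y\leq u(y)\text{ for all }y\in\oO\}.
\end{equation}
The set $L_u$ is a convex body with base $\B$, and
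\begin{equation}\label{eq:V}
(n+1)V_1(L_u,L_{\bar u})=\int_\Omega\bar u\det D^2u,\qquad\int_\Omega y\det D^2u=0.
\end{equation}
\end{lemma}

\begin{proof}
At $x=Du(y)$ we have $w=u-y\cdot Du$ and $Dw=-y$. The function $u-y\cdot Du$ decreases strictly along rays from $0$ and vanishes on $\partial\Omega$. This gives the sign of $w$ on $\B$. By concavity $w<0$ outside $\B$, which is \eqref{eq:B}.

The support function of $L_{\bar u}$ equals $\bar u(y)$ at $(y,1)$ for $y\in\oO$, and it vanishes at $-E_{n+1}$. The vector area element of the graph of $w$ is $(y,1)\,dx$, where $dx=\det D^2u\,dy$. So the first identity in \eqref{eq:V} is the usual formula for $(n+1)V_1$ as the integral of the support function of $L_{\bar u}$ over $\partial L_u$. The second is $\int_\B Dw\,dx=0$.
\end{proof}

In particular $u(0)>0$, so $u-Du(0)\cdot y$ is always positive and admissible.

By \eqref{eq:X}, the shear $(x,t)\mapsto(x,0)+tE$ takes the graph of $w$ over $\B$ to $\Sigma_u=Dh(P(\oO))$. Thus $\Sigma_u$ is strictly convex, and it is $C^{3,\gamma}$ when $u$ is, because $Dw=-(Du)^{-1}$. Its outer normal at $Dh(P(y))$ is parallel to $P(y)$, so $\widetilde{\nu_F}=\xi(y)$ there. Hence $\Sigma_u$ is $\omega_0$-capillary, and
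\[
1/K=\det D^2u/\det D^2\varphi .
\]
Conversely, the support function $h$ of any solution $\Sigma$ of \eqref{eq:K} has $Dh$ equal to the position vector. It therefore gives an admissible $u$ with $\Sigma=\Sigma_u$. So \eqref{eq:K} is \eqref{eq:flat} with $q=0$ and $\eta=1$, and horizontal translations correspond to adding linear functions to $u$.

\subsection{Uniqueness}
Minkowski's first inequality \cite[Theorem 7.2.1]{Sch} states that convex bodies in $\R^{n+1}$ satisfy $V_1(L,\bar L)^{n+1}\geq|L|^n|\bar L|$, with equality only if they are homothetic.

\begin{lemma}\label{lem:uniq}
Let $q\geq0$ and let $\rho>0$ be continuous on $\oO$. Suppose that $u_0,u_1$ are positive admissible solutions of \eqref{eq:flat} with constants $\eta_0,\eta_1$. Then $u_1=cu_0+a\cdot y$ for some $c>0$ and $a\in\R^n$, and $a=0$ if $q>0$.
\end{lemma}

\begin{proof}
Rescale the $u_i$, which changes only the $\eta_i$, so that $\int\rho u_i^{q+1}=1$. Order them so that $\eta_0\leq\eta_1$. By \eqref{eq:V} we have $(n+1)|L_{u_i}|=\eta_i$. Minkowski's and H\"older's inequalities now give
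\[
\eta_0\leq(\eta_0^n\eta_1)^{\frac1{n+1}}\leq(n+1)V_1(L_{u_0},L_{u_1})=\eta_0\int_\Omega\rho u_0^qu_1\leq\eta_0 .
\]
Equality holds throughout. If $q>0$, equality in H\"older's inequality gives $u_0=u_1$. If $q=0$, the two bodies are homothetic, have the same volume, and rest on the same hyperplane. So they are horizontal translates.
\end{proof}

\section{A priori estimates}\label{sec:est}

In this section $\rho$ is smooth and positive on $\oO$, and $u\in C^\infty(\oO)$ is a positive admissible solution of
\begin{equation}\label{eq:norm}
\det D^2u=\rho\,\big(u/u(0)\big)^q.
\end{equation}
We assume that $q\geq0$ and that
\begin{equation}\label{eq:alt}
q\geq n\qquad\text{or}\qquad Du(0)=0.
\end{equation}
Positive constants $c,C$ depend only on $n$, $q$, $\Omega$, $\varphi$, a positive lower bound for $\rho$, and an upper bound for $\|\rho\|_{C^2}$.

\subsection{$C^0$ and $C^1$ estimates}

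\begin{lemma}\label{lem:C1}
We have $c\leq u\leq C$ and $|Du|\leq C$.
\end{lemma}

\begin{proof}
Let $m=\min u$ and $M=\max u$, and fix $r,R>0$ with $\{|y|\leq r\}\subset\oO\subset\{|y|\leq R\}$. By \eqref{eq:B},
\begin{equation}\label{eq:balls}
\{|x|\leq m/R\}\subset\B\subset\{|x|\leq M/r\}.
\end{equation}
In particular $|Du|\leq M/r$, so $u\geq M/2$ on a set of measure at least $c$. Hence $\int\rho u^s$ is comparable to $M^s$ for $0\leq s\leq q+1$. The probability measure
\[
d\mu=\frac{\det D^2u\,dy}{|\B|}=\frac{\rho u^q\,dy}{\int\rho u^q}
\]
therefore satisfies
\begin{equation}\label{eq:mom}
cM^s\leq\int u^s\,d\mu\leq CM^s\qquad(-q\leq s\leq1).
\end{equation}

We claim that $m\geq cM$. If $Du(0)=0$, then $w\leq u(0)=m$, and \eqref{eq:mom} and \eqref{eq:V} give
\[
cM\leq\int u\,d\mu=(n+1)\frac{|L_u|}{|\B|}\leq(n+1)m .
\]
If $q\geq n$, we take $s=-n$ in \eqref{eq:mom}. Convexity gives $u\leq m+2R|Du|$. For $0<t<1$, the set $t\B\subset\B$ has measure $t^n|\B|$, and $|x|\leq tM/r$ on it. So
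\[
C\geq\int\Big(\frac Mu\Big)^n d\mu\geq\frac1{|\B|}\int_\B\frac{M^n\,dx}{(m+2R|x|)^n}\geq\int_0^1\frac{nt^{n-1}\,dt}{(m/M+2Rt/r)^n}.
\]
The last integral tends to infinity as $m/M\to0$, and the claim follows.

Now \eqref{eq:norm} gives $c\leq\det D^2u\leq C$, so $c\leq|\B|\leq C$. By \eqref{eq:balls}, $m\leq C$ and $M\geq c$. Together with the claim, this proves the lemma.
\end{proof}

\subsection{$C^2$ estimate}

\begin{lemma}\label{lem:C2}
We have $cI\leq D^2u\leq CI$.
\end{lemma}

\begin{proof}
Put $\psi=\log\det D^2u$. By \eqref{eq:norm}, Lemma \ref{lem:C1} and $qD^2u\geq0$, we have $|\psi|+|D\psi|\leq C$ and $D^2\psi\geq-CI$. So it suffices to bound $D^2u$ from above. Multiply $\varphi$ by a small constant so that $\varphi<u$, and consider
\[
Z(y,\zeta)=\log\frac{u_{\zeta\zeta}}{\varphi_{\zeta\zeta}}+A(\varphi-u),\qquad y\in\oO,\ |\zeta|=1,
\]
with $A>0$ to be chosen. Let $(y_0,\zeta)$ be a maximum point. It is enough to bound $D^2u(y_0)$.

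\emph{Case I: $y_0\in\Omega$.} Let $(u^{ij})=(D^2u)^{-1}$, $\mathcal L=u^{ij}\partial_{ij}$ and $T=\sum_iu^{ii}$. Differentiating the equation twice gives
\[
\mathcal L\log u_{\zeta\zeta}=\frac{\psi_{\zeta\zeta}}{u_{\zeta\zeta}}+\frac{u^{ik}u^{jl}u_{ij\zeta}u_{kl\zeta}}{u_{\zeta\zeta}}-\frac{u^{ij}u_{i\zeta\zeta}u_{j\zeta\zeta}}{u_{\zeta\zeta}^2}\geq\frac{\psi_{\zeta\zeta}}{u_{\zeta\zeta}}\geq-CT .
\]
The first inequality is Cauchy--Schwarz in coordinates where $D^2u=I$, and the second uses $1/u_{\zeta\zeta}\leq T$. Also $\mathcal L\log\varphi_{\zeta\zeta}\leq CT$, $\mathcal L\varphi\geq cT$ and $\mathcal Lu=n$. Hence
\[
0\geq\mathcal LZ\geq(cA-C)T-nA.
\]
Fix $A$ with $cA-C=1$. Then $T\leq nA$, and $\det D^2u\leq C$ gives $D^2u(y_0)\leq CI$.

\emph{Case II: $y_0\in\partial\Omega$.} Let $\mathbf n$ be the outer unit normal of $\Omega$, let $\mathrm{II}>0$ be the second fundamental form of $\partial\Omega$, and put $e_n=y_0/|y_0|$. The function $b=y\cdot Du-u$ vanishes on $\partial\Omega$. So for $e$ tangent to $\partial\Omega$ at $y_0$ we have $b_e=0$ and $b_{ee}=\mathrm{II}(e,e)\,b_n/(e_n\cdot\mathbf n)$, where the subscript $n$ is the derivative along $e_n$. Since $b_i=y_ku_{ki}$, these identities read
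\begin{equation}\label{eq:bdry}
u_{en}=0,\qquad u_{een}=-\frac{u_{ee}}{|y_0|}+\frac{\mathrm{II}(e,e)}{e_n\cdot\mathbf n}\,u_{nn}.
\end{equation}
They hold for $\varphi$ as well. We can therefore choose unit tangent vectors $e_1,\dots,e_{n-1}$ so that $D^2u(y_0)$ and $D^2\varphi(y_0)$ are both diagonal in the basis $e_1,\dots,e_n$, which need not be orthogonal. At $y_0$ put
\[
\lambda_i=\frac{u_{ii}}{\varphi_{ii}},\qquad d_i=\partial_n\log\frac{u_{ii}}{\varphi_{ii}}.
\]
By \eqref{eq:bdry}, for $\alpha<n$,
\begin{equation}\label{eq:d}
d_\alpha=k_\alpha\Big(\frac{\lambda_n}{\lambda_\alpha}-1\Big),\qquad k_\alpha=\frac{\mathrm{II}(e_\alpha,e_\alpha)\,\varphi_{nn}}{(e_n\cdot\mathbf n)\,\varphi_{\alpha\alpha}}\geq c .
\end{equation}
We may take $\zeta=e_j$, where $\lambda_j$ is the largest of the $\lambda_i$. At the maximum,
\[
0\leq\partial_nZ=d_j+A(\varphi-u)/|y_0|<d_j.
\]
By \eqref{eq:d} this forces $j=n$, and then every $d_i$ is nonnegative. But
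\[
\sum_id_i=\partial_n(\psi-\log\det D^2\varphi)\leq C.
\]
So \eqref{eq:d} gives $\lambda_n\leq C\lambda_\alpha$ for all $\alpha<n$. Hence $\lambda_n^n\leq C\prod_i\lambda_i\leq C$, which bounds $D^2u(y_0)$.
\end{proof}

\begin{proposition}\label{prop:est}
For every $\gamma\in(0,1)$ we have $\|u\|_{C^{3,\gamma}(\oO)}\leq C(\gamma)$.
\end{proposition}

\begin{proof}
We use the estimate of Lieberman and Trudinger \cite[Theorem 1.1]{LT} in the following form. Let $u$ solve a concave, uniformly elliptic equation $\mathcal F(D^2u)=\Psi(y,u)$ with $C^2$ data in a smooth bounded domain, under a smooth linear oblique boundary condition. Then for some $\alpha\in(0,1)$ the norm $\|u\|_{C^{2,\alpha}(\oO)}$ is bounded in terms of $\|u\|_{C^2(\oO)}$ and the data. By Lemmas \ref{lem:C1} and \ref{lem:C2} this applies with $\mathcal F=\log\det$. The Schauder estimates for oblique problems \cite[\S6.7]{GT}, applied to the differentiated problem, then give the $C^{3,\gamma}$ bound.
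\end{proof}

\section{Proof of Theorems \ref{thm:1} and \ref{thm:2} ($n\geq2$)}\label{sec:proof}

We use invariance of domain in the following form; see \cite{Tr,BFP}.

\begin{lemma}\label{lem:open}
Let $\mathcal X,\mathcal Y$ be Banach spaces and let $\mathcal U\subset\mathcal X$ be open. If $\Phi:\mathcal U\to\mathcal Y$ is injective and $C^1$, and each $\Phi'(u)$ is Fredholm of index zero, then $\Phi(\mathcal U)$ is open.
\end{lemma}

\begin{proof}
Given $u$, choose a bounded operator $J$ of finite rank such that $\Phi'(u)+J$ is invertible. Then $H=\Phi+J$ maps a bounded neighborhood of $u$ homeomorphically onto an open set. On that set, $\Phi\circ H^{-1}=\mathrm{id}-J\circ H^{-1}$ is an injective compact perturbation of the identity. Such a map has open image by Schauder's theorem \cite[Chapter 16]{Ze}.
\end{proof}

For $q>0$ put
\[
\mathcal X=\{u\in C^{2,1/2}(\oO):y\cdot Du=u\text{ on }\partial\Omega\},\qquad\mathcal Y=C^{1/2}(\oO).
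\]
For $q=0$ we also require $Du(0)=0$ in $\mathcal X$ and $\int y\rho=0$ for $\rho\in\mathcal Y$. Let $\mathcal U\subset\mathcal X$ be the open set where $u>0$ and $D^2u>0$, and define
\[
\Phi(u)=\big(u(0)/u\big)^q\det D^2u .
\]
By \eqref{eq:V}, $\Phi$ maps $\mathcal U$ into $\mathcal Y$. If $0<q<n$ we assume that $\Omega=-\Omega$ and that $\varphi$ is even.

\begin{proposition}\label{prop:main}
Let $\rho\in C^2(\oO)\cap\mathcal Y$ be positive, and even if $0<q<n$. Then $\rho=\Phi(u)$ for exactly one $u\in\mathcal U$. This $u$ lies in $C^{3,\gamma}(\oO)$ for all $\gamma\in(0,1)$. It is smooth if $\rho$ is, and it is even if $0<q<n$.
\end{proposition}

\begin{proof}
\emph{Step I: $\Phi$ is injective.} If $\Phi(u_0)=\Phi(u_1)$, then Lemma \ref{lem:uniq} gives $u_1=cu_0$; for $q=0$ the condition $Du_i(0)=0$ removes the linear term. Since $\Phi(cu)=c^n\Phi(u)$, we get $c=1$. In particular, for $0<q<n$, the preimage of an even function is even.

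\emph{Step II: $\Phi(\mathcal U)$ is open.} We have
\[
\Phi'(u)v=\Phi(u)\Big(u^{ij}v_{ij}-q\frac vu+q\frac{v(0)}{u(0)}\Big).
\]
Substitute $v=\varphi^2k$. The boundary condition becomes $y\cdot Dk+k=0$. Under this condition, $k\mapsto u^{ij}k_{ij}$ is an isomorphism onto $C^{1/2}(\oO)$ by \cite[Theorem 6.31]{GT}. The remaining terms are compact, so $\Phi'(u)$ is Fredholm of index zero. For $q=0$ we have imposed $n$ independent linear conditions on each of the two spaces, which leaves the index unchanged. Lemma \ref{lem:open} now applies.

\emph{Step III: closedness.} Let $\mathcal D$ be the convex set of all $\rho$ as in the statement. Suppose that smooth functions $\rho_k=\Phi(u_k)\in\mathcal D$ converge in $C^2$ to $\rho\in\mathcal D$. By Schauder theory each $u_k$ is smooth on $\oO$. Each satisfies \eqref{eq:alt}: this is part of the definition of $\mathcal X$ if $q=0$, and it follows from evenness if $0<q<n$. By Section \ref{sec:est}, a subsequence converges in $\mathcal X$ to some $u\in\mathcal U$ that lies in every $C^{3,\gamma}(\oO)$. Then $\Phi(u)=\rho$.

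\emph{Step IV: conclusion.} Let $\varphi_0=\varphi$ if $q>0$, and $\varphi_0=\varphi-D\varphi(0)\cdot y$ if $q=0$. Then $\varphi_0\in\mathcal U$, and $\Phi(\varphi_0)$ is a smooth element of $\mathcal D$. For smooth $\rho\in\mathcal D$, the set of $t\in[0,1]$ with
\[
(1-t)\Phi(\varphi_0)+t\rho\in\Phi(\mathcal U)
\]
contains $0$, is open by Step II, and is closed by Step III. So $\rho\in\Phi(\mathcal U)$. Finally, any $\rho\in\mathcal D$ is a $C^2$ limit of smooth elements of $\mathcal D$: approximate it, then take the even part if $0<q<n$, or subtract a small linear function if $q=0$. One more use of Step III completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Here $q=0$, and $\rho\in\mathcal Y$ by \eqref{eq:bal} and \S\ref{sub:flat}. Proposition \ref{prop:main} gives an admissible $u$ with $\det D^2u=\rho$, and $\Sigma_u$ is a $C^{3,\gamma}$ solution of \eqref{eq:K}. Any other solution is $\Sigma_{\bar u}$ for an admissible $\bar u$ with $\det D^2\bar u=\rho$. After a horizontal translation $\bar u$ is positive. Lemma \ref{lem:uniq} gives $\bar u=cu+a\cdot y$, and the equation gives $c=1$.
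\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2} for $n\geq2$]
By \S\ref{sub:flat}, Proposition \ref{prop:main} applies in all three cases. It gives a solution $u$ of \eqref{eq:flat} with $\eta=u(0)^{-q}$, which has the stated regularity and is even in case (1). By Lemma \ref{lem:uniq}, the positive admissible solutions of \eqref{eq:flat}, with any constant, are exactly the functions $cu$ with $c>0$. The constant belonging to $cu$ is $c^{n-q}\eta$. If $q\neq n$, exactly one $c$ makes it equal to $1$, which proves (1) and (3). If $q=n$, it does not depend on $c$, which proves (2).
\end{proof}

\section{The case $n=1$}\label{sec:curves}

Now the unit vectors of $\N$ are $(\sin t,\cos t)$ for $-a\leq t\leq b$, where $a,b\in(0,\pi)$. Regard $h$, $F$, $f$ and $\varphi=\widetilde F$ as functions of $t$, and put $\rho=fF^{-q}(F''+F)$. By \eqref{eq:tau}, problem \eqref{eq:Lp} is
\[
h''+h=\eta\rho h^q,\qquad h\cos t=h'\sin t\quad\text{at }t=-a,\,b .
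\]

\begin{proof}[Proof of Theorem \ref{thm:2} for $n=1$]
With $h=\varphi k$ the problem becomes
\[
(\varphi^2k')'+\varphi(\varphi''+\varphi)k=\eta\rho\varphi^{q+1}k^q,\qquad k'(-a)=k'(b)=0,
\]
where $\varphi>0$ and $\varphi''+\varphi>0$. For $q=1$ this is a Sturm--Liouville problem. Exactly one $\eta$ has a positive eigenfunction, that eigenvalue is simple, and integration shows that $\eta>0$.

For $q>1$, small constants are subsolutions and large constants are supersolutions, so a positive solution exists. If $h_1,h_2$ are two solutions, then $h_1/h_2$ has zero derivative at both ends. At its maximum $c$ the equation therefore gives $c^q\leq c$. So $h_1\leq h_2$, and by symmetry $h_1=h_2$.

For $0<q<1$, the symmetry of $\W$ gives $\partial_2\widetilde F(\pm E_1)=\omega_0\leq0$, so $a=b\leq\pi/2$. The even solutions are the positive fixed points on $[0,b]$ of
\[
(\mathcal Sh)(t)=\int_0^b\sin(\max\{s,t\})\cos(\min\{s,t\})\,\rho(s)h(s)^q\,ds .
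\]
The kernel is positive almost everywhere, so $\sup|\log(\mathcal Sh_1/\mathcal Sh_2)|\leq q\sup|\log(h_1/h_2)|$. The contraction principle gives exactly one fixed point. In all three cases the regularity follows from the equation.
\end{proof}

\begin{remark}
For $n=p=1$ the curve satisfies $X'=\rho\,(\cos t,-\sin t)$, and \eqref{eq:bal} says that its ends lie at the same height. This determines it up to horizontal translation. Its width is a concave function of the height, vanishing at the top and equal to $\int\rho\cos t\,dt$ at the bottom. So the conclusion of Theorem \ref{thm:1} holds if and only if this integral is positive. That is automatic when $\N\cup\{0\}$ is convex, because $\int\rho\,(\sin t,\cos t)\,dt$ is then a vertical vector in $\N$. It fails when $\W$ is the unit circle, $\omega_0>0$, and $f$ is even and concentrated near the two ends.
\end{remark}

\end{document}
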